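\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\Db}{\mathcal D^{\mathrm b}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\td}{td}
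\DeclareMathOperator{\ch}{ch}

\title[Stable kernels and Ricci-flat manifolds]{Stable Fourier--Mukai kernels and the factors of Ricci-flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huybrechts and Nieper-Wi\ss kirchen asked whether derived equivalent Ricci-flat manifolds have derived equivalent symplectic and Calabi--Yau factors. We answer the question for manifolds with connected holonomy and equivalences whose kernel is a stable sheaf. For simply-connected manifolds, every such equivalence is an external product of equivalences between the factors. In general the factors are equivalent up to twisted finite quotients, and these quotients cannot be avoided. We also show that a Fourier--Mukai partner of a simply-connected Ricci-flat manifold which is a moduli space of stable sheaves on it is a product of partners of the factors. The main tool is that a stable sheaf on any product of projective schemes is an external product as soon as its Hilbert polynomial in two variables factors.
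\end{abstract}

\maketitle

All manifolds in this paper are complex, connected and projective. By an \emph{irreducible factor} we mean a simply-connected manifold $F$ with trivial canonical bundle whose algebra of holomorphic forms has a single generator. Either the generator is a symplectic form, and $F$ is \emph{irreducible symplectic}, or it is a volume form and $\dim F\geq3$, and $F$ is \emph{Calabi--Yau}.

The Beauville--Bogomolov theorem \cite{beauville} describes Ricci-flat manifolds in terms of these.

\begin{theorem}\label{thm:BB}
A manifold $X$ with $c_1(X)=0$ in $H^2(X,\mathbb R)$ is of the form
\[
X=(A\times F_1\times\cdots\times F_m)/G,
\]
where $A$ is an abelian variety, the $F_j$ are irreducible factors, and $G$ is a finite group acting freely.
\end{theorem}

We say that $X$ has \emph{connected holonomy} if $G$ fixes all holomorphic forms on the cover. By the Bochner principle this means that the holonomy group of a Ricci-flat K\"ahler metric is connected. Examples are all products $A\times\prod F_j$, Hilbert schemes of points on abelian surfaces, and threefolds with trivial canonical bundle and finite fundamental group.

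Huybrechts and Nieper-Wi\ss kirchen \cite{HNW} raised the following problem.

\begin{question}\label{qu}
Let $X=(A\times\prod_{j=1}^mF_j)/G$ and $X'=(A'\times\prod_{j=1}^{m'}F'_j)/G'$ be derived equivalent. Is $m=m'$, and is $\Db(F'_j)\cong\Db(F_j)$ after renumbering?
\end{question}

They proved that being abelian and being irreducible symplectic are derived invariants. For products of irreducible symplectic manifolds they matched the dimensions and second Betti numbers of the factors. Taelman \cite{taelman}, Leijnse \cite{leijnse} and Abuaf \cite{abuaf} have since compared the Lie algebras, Hodge structures and homological motives of derived equivalent symplectic varieties. These results are cohomological. They do not produce functors between the factors, and they do not treat products with Calabi--Yau factors.

\begin{remark}\label{rem:HT}
In the presence of $G$ the question has to be modified. A Reye congruence threefold has fundamental group $\mathbb Z/2\mathbb Z$. Hosono and Takagi \cite{HT} showed that it is derived equivalent to a simply-connected Calabi--Yau threefold, the kernel being an ideal sheaf. Both threefolds have Euler number $-50$. So their irreducible factors have Euler numbers $-100$ and $-50$ and are not derived equivalent.
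\end{remark}

Our main result says that for stable kernels nothing worse can happen. Stability is meant in the sense of Gieseker and Simpson, for an arbitrary polarization and a support of arbitrary dimension. For instance, any torsion-free sheaf of rank one on an integral subvariety is stable. This covers the kernel of a standard flop and the kernel in Remark \ref{rem:HT}. For a finite group $H\subset\Aut(F)$ and $\alpha\in H^2(H,\CC^*)$, we write $\Db([F/H],\alpha)$ for the derived category of coherent sheaves with an $\alpha$-twisted $H$-linearization.

\begin{theorem}\label{thm:main}
Let $X$ and $X'$ be as in Question \ref{qu}, both with connected holonomy. Suppose that the kernel $\cP$ of an equivalence $\Db(X')\cong\Db(X)$ is a stable sheaf on $X'\times X$. Then $m=m'$, and after renumbering the following hold.
\begin{enumerate}
\item The factors $F'_j$ and $F_j$ have the same dimension and type, and
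\[
\Db([F'_j/H'_j],\alpha'_j)\cong\Db([F_j/H_j],\alpha_j)
\]
for subgroups $H_j$, $H'_j$ of the images of $G$ in $\Aut(F_j)$ and of $G'$ in $\Aut(F'_j)$, and suitable classes $\alpha_j$, $\alpha'_j$.
\item If $G$ and $G'$ are trivial, then $\cP\cong\cP_0\boxtimes\cP_1\boxtimes\cdots\boxtimes\cP_m$, where $\cP_0$ induces $\Db(A')\cong\Db(A)$ and $\cP_j$ induces $\Db(F'_j)\cong\Db(F_j)$.
\end{enumerate}
\end{theorem}

The classical source of Fourier--Mukai partners, going back to Mukai, is moduli of stable sheaves. For such partners nothing needs to be assumed about $X'$.

\begin{theorem}\label{thm:moduli}
Let $X=X_1\times X_2$ have trivial canonical bundle and $H^1(X_1,\cO)=0$. Let $X'$ be any manifold and $\Phi_\cP\colon\Db(X')\to\Db(X)$ an equivalence which sends all point sheaves $k(y)$ to stable sheaves for some polarization of $X$. Then $X'\cong X'_1\times X'_2$ and $\cP\cong\cP_1\boxtimes\cP_2$, where $\cP_i$ is a flat family of stable sheaves inducing $\Db(X'_i)\cong\Db(X_i)$.
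\end{theorem}

By induction, every such partner of $A\times\prod F_j$ is a product of partners of $A$ and of the $F_j$. Stability is used in an essential way. We do not settle Question \ref{qu} for kernels which are arbitrary complexes, nor for disconnected holonomy.

\medskip

There are two steps. The first is numerical and does not use stability. An equivalence respects both the action of Hochschild cohomology on $H^*(X,\CC)$ and the complex conjugate of this action, as exploited in \cite{taelman,abuaf}. We play the two actions against each other to show that the Hilbert polynomial of the kernel factors. The second step lifts this to the kernel itself by means of the following result, in which the canonical bundle plays no role.

\begin{theorem}\label{thm:box}
Let $(M_1,\cH_1)$ and $(M_2,\cH_2)$ be polarized projective schemes over $\CC$. Let $E\neq0$ be a sheaf on $M_1\times M_2$ which is semistable with respect to $\cH_1\boxtimes\cH_2$. Suppose that
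\[
\chi\bigl(E\otimes(\cH_1^a\boxtimes\cH_2^b)\bigr)=f(a)g(b)
\]
for two polynomials $f$ and $g$. Then $E$ has a subsheaf $E_1\boxtimes E_2$ with the same reduced Hilbert polynomial as $E$, where $E_i$ is a stable sheaf on $M_i$. In particular, $E\cong E_1\boxtimes E_2$ if $E$ is stable.
\end{theorem}

One may view this as an analogue of the equality case in Bogomolov's inequality, for the mixed K\"unneth component of the discriminant. The proof is algebraic, which allows singular and non-reduced supports.

\section{Hochschild cohomology and the real structure}

We collect the known facts that will be needed. Throughout this section $X$ has dimension $n$ and carries a holomorphic volume form $\Omega$. Commutators, derivations and tensor products are understood in the graded sense.

\subsection{Polyvector fields}
The graded-commutative algebra
\[
R:=\HT^*(X),\qquad R^k=\bigoplus_{p+q=k}H^q\bigl(X,\textstyle\bigwedge^p\cT_X\bigr),
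\]
acts on $V:=H^*(X,\CC)=\bigoplus H^{p,q}(X)$ by contraction. Elements of $R^k$ lower $p-q$ by $k$. The module $V$ is free with generator $\Omega$, and we regard $R$ as a subalgebra of $\End(V)$. Its complex conjugate $\bar R\subset\End(V)$ acts freely with generator $\bar\Omega$, and $\bar R^k$ raises $p-q$ by $k$.

Choose generators
\[
\theta\in H^0\bigl(X,\textstyle\bigwedge^n\cT_X\bigr),\qquad \tau\in H^n(X,\cO_X),\qquad \varepsilon:=\theta\tau\in R^{2n}.
\]
They only matter up to scalars. By Serre duality the product $R^k\times R^{2n-k}\to\CC\varepsilon$ is a perfect pairing. The class $\pt$ of a point is proportional to $\tau\Omega$. Since $R\cdot\pt=\bigoplus_pH^{p,n}(X)$, conjugation gives
\begin{equation}\label{eq:pt}
\bar R\cdot\pt=H^*(X,\cO_X)\cdot\Omega.
\end{equation}
Note also that $R^1=0$ if and only if $H^1(X,\cO_X)=0$, because $h^0(\cT_X)=h^{n-1,0}=h^{0,1}$.

\subsection{Derived equivalences}\label{sec:equiv}
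Let $\Phi=\Phi_\cP\colon\Db(X')\to\Db(X)$ be an equivalence. Then $X'$ also has dimension $n$ and trivial canonical bundle. The Mukai vector $v(\cP)=\ch(\cP)\sqrt{\td}$ induces an isomorphism $\Phi^H\colon V'\to V$ which is defined over $\mathbb Q$, preserves $p-q$, and is compatible with Mukai vectors \cite[Ch.\ 4, 5]{huybrechts}. In particular it maps $\CC\Omega'$ to $\CC\Omega$. Moreover,
\begin{equation}\label{eq:transport}
\Phi^H\circ R'^k\circ(\Phi^H)^{-1}=R^k\qquad\text{for all }k.
\end{equation}
Indeed, $\Phi$ preserves Hochschild homology as a module over Hochschild cohomology. The modified Hochschild--Kostant--Rosenberg isomorphisms identify this pair with $(R,V)$ by \cite{HNW}, see also \cite{CRV}. They identify the action of $\Phi$ on Hochschild homology with $\Phi^H$ by \cite[Thm.\ 1.2]{MS}. As $\Phi^H$ is real, \eqref{eq:transport} holds for $\bar R$ as well.

\subsection{The normalizer}
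Let $\fn(X)$ be the space of all $D\in\End(V)$ which preserve $p-q$ and satisfy
\[
[D,R]\subset R\qquad\text{and}\qquad[D,\bar R]\subset\bar R.
\]
It is closed under complex conjugation, and $\Phi^H$ identifies $\fn(X')$ with $\fn(X)$. After subtracting a scalar from $D\in\fn(X)$ we have $D\Omega=0$. Then $D(x\Omega)=[D,x]\Omega$, so that under $V\cong R$ the operator $D$ becomes the degree zero derivation $[D,\cdot\,]$ of $R$.

\begin{lemma}\label{lem:sl2}
The Lefschetz triple $(L,h,\Lambda)$ of a K\"ahler class is contained in $\fn(X)$. For the resulting action of $\mathfrak{sl}_2$ on $R$ by derivations, $H^q(X,\bigwedge^p\cT_X)$ has weight $q-p$, and $\Lambda^n(\tau)$ is a non-zero multiple of $\theta$.
\end{lemma}

\begin{proof}
Clearly $h$ normalizes $R$, with the stated weights. Pointwise, the commutator of multiplication by a $(1,1)$-form with a contraction is again a contraction. So $L$ normalizes $R$, too. Since $L\Omega=h\Omega=0$, the map $V\to\End(V)$, $x\Omega\mapsto x$, commutes with $L$ and $h$. A vector of weight zero in a finite-dimensional $\mathfrak{sl}_2$-module which is killed by $L$ is invariant. Hence the map commutes with $\Lambda$, and $\Lambda$ normalizes $R$. The three operators are real, so they normalize $\bar R$. The last claim is the isomorphism $\Lambda^n\colon H^{n,n}\cong H^{0,0}$.
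\end{proof}

\section{Using complex conjugation}\label{sec:conj}

In this section we work in the following situation:
\begin{itemize}
\item[$(*)$] $X=(X_1\times X_2)/G$, where the finite group $G$ acts on each $X_i$, fixes a volume form $\Omega_i$ on $X_i$, and acts freely on the product. Moreover, $H^1(X_1,\cO)=0$ and $G$ fixes all holomorphic forms on $X_1$.
\end{itemize}
If $X$ has connected holonomy, then $(*)$ holds with $X_1$ any product of some of the $F_j$. Indeed, the fibres of the projection of the cover to $A$ or to $F_j$ are the leaves of the common kernel of the forms pulled back from that factor. So $G$ acts on each factor.

Put $n_i=\dim X_i$, $B_i=\HT^*(X_i)^G$ and $W_i=H^*(X_i,\CC)^G=B_i\Omega_i$. The classes $\theta_i,\tau_i,\varepsilon_i$ of $X_i$ lie in $B_i$, and $\varepsilon_i$ spans the socle of $B_i$. Let $C_i\subset\HT^*(X_i)$ be the sum of the non-trivial isotypic components. Then
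\[
R=B\oplus C,\qquad B:=B_1\otimes B_2,\qquad C:=(C_1\otimes C_2)^G,
\]
and $BC\subset C$. Correspondingly,
\[
V=W\oplus W^\perp,\qquad W:=B\Omega=W_1\otimes W_2,\qquad W^\perp:=C\Omega.
\]
This decomposition is real, and orthogonal for the Poincar\'e pairing.

The invariant class $\varepsilon_1\Omega$ is proportional to $\bar\Omega_1\otimes\Omega_2$. Under the conjugate of $\HT^*(X_1\times X_2)$ it generates $H^*(X_1,\CC)\otimes\Omega_2$. Taking invariants, and arguing likewise for $\varepsilon_2$, we find
\begin{equation}\label{eq:Bi}
B_i\,\Omega=\bar R\cdot\varepsilon_i\Omega\qquad(i=1,2).
\end{equation}

\begin{lemma}\label{lem:negative}
Let $k>0$. If $\delta\in\bar B_1^k\subset\End(W_1)$ satisfies $[\delta,B_1]\subset B_1$, then $\delta=0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the space of all such $\delta$. Each $\delta\in\Delta$ gives a derivation $\partial=[\delta,\cdot\,]$ of $B_1$ of degree $-k$. Choose a $G$-invariant K\"ahler class on $X_1$. By Lemma \ref{lem:sl2}, $\Delta$ is an $\mathfrak{sl}_2$-module and the pairing
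\[
\Delta\times B_1^k\to B_1^0=\CC,\qquad(\delta,x)\mapsto\partial x,
\]
is invariant. We claim that it is zero.

Let $x\in B_1^k\cap H^q(X_1,\bigwedge^p\cT)$ with $p,q>0$. Then $x\theta_1=0$, so $(\partial x)\theta_1=\pm x\,\partial\theta_1$. The right hand side has no component in $H^0(X_1,\bigwedge^*\cT)$, hence $\partial x=0$. Thus the quotient of $B_1^k$ by the kernel of the pairing is an $\mathfrak{sl}_2$-module with no weights other than $\pm k$. For $k\geq2$ such a module is zero. For $k=1$ we have $B_1^1=0$. This proves the claim.

Therefore $\partial$ preserves the ideal $B_1^{>0}$. Applying $\partial$ to $x\varepsilon_1=0$ for $x\in B_1^{>0}$ shows that $\partial\varepsilon_1$ lies in the socle, so it vanishes for degree reasons. Also $\delta\Omega_1=0$, since $\delta$ raises $p-q$. Hence $\delta$ kills $\varepsilon_1\Omega_1$, which is a non-zero multiple of the free generator $\bar\Omega_1$. So $\delta=0$.
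\end{proof}

\begin{proposition}\label{prop:split}
Let $D\in\fn(X)$ with $D\Omega=0$. Then the derivation $[D,\cdot\,]$ preserves $B_1$, $B_2$ and $C$. In particular, $D$ preserves $W$ and $W^\perp$, and
\[
D|_W=D_1\otimes1+1\otimes D_2
\]
for operators $D_i\in\End(W_i)$ which preserve $p-q$ and kill $\Omega_i$.
\end{proposition}

\begin{proof}
Let $e\colon V\to W$ be the projection and $D^\circ:=eD|_W$. As $e$ commutes with $B$ and $CW\subset W^\perp$, the commutator $[D^\circ,b]$ for $b\in B$ is the $B$-component of $[D,b]$. So $D^\circ$ is a degree zero derivation of $W\cong B_1\otimes B_2$. Restricting it to the two tensor factors gives
\[
D^\circ=\sum_{k\geq0}(D_k^++D_k^-),\qquad
\begin{aligned}
D_k^+&\in\Der_{-k}(B_1)\otimes B_2^k,\\
D_k^-&\in B_1^k\otimes\Der_{-k}(B_2).
\end{aligned}
\]
Here derivations of $B_i$ act on $W_i$ via $W_i=B_i\Omega_i$. The operator $D_k^\pm$ changes $p-q$ on $W_1$ by $\pm k$.

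Since $e$ is real and $\bar D\in\fn(X)$, the conjugate of $D^\circ$ has, up to a scalar summand, an expansion of the same form. Conjugation reverses the sign of $p-q$. So for $k>0$ the operator $D_k^\pm$ is conjugate to $(\bar D)_k^\mp$. In particular,
\[
D_k^+\in\bigl(\Der_{-k}(B_1)\cap\bar B_1^k\bigr)\otimes\End(W_2),
\]
which is zero by Lemma \ref{lem:negative}. The same argument for $\bar D$ gives $D_k^-=0$ for $k>0$. Thus $D^\circ$ preserves $B_1$ and $B_2$.

Now put $\partial=[D,\cdot\,]$. The spaces
\[
\theta_1\HT^*(X_1)=\theta_1H^*(X_1,\cO),\qquad\tau_1\HT^*(X_1)=\tau_1H^0\bigl(X_1,\textstyle\bigwedge^*\cT\bigr)
\]
consist of $G$-invariants by $(*)$. Hence $\theta_1$ and $\tau_1$ annihilate $C_1$, and so they annihilate $C$. It follows that $\partial\varepsilon_1=(\partial\theta_1)\tau_1+\theta_1\partial\tau_1$ lies in $B$. Therefore
\[
\partial\varepsilon_1=[D^\circ,\varepsilon_1]\in B_1^{2n_1}=\CC\varepsilon_1.
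\]
So every element of $\fn(X)$ preserves the line $\CC\varepsilon_1\Omega$, and then also its conjugate $\CC\varepsilon_2\Omega$. By \eqref{eq:Bi}, $\partial$ preserves $B_1$ and $B_2$. It preserves $C$, because $C$ is the orthogonal complement of $B$ for the pairings $R^k\times R^{2n-k}\to R^{2n}$.
\end{proof}

\begin{corollary}\label{cor:point}
Let $\Phi\colon\Db(X')\to\Db(X)$ be an equivalence and suppose that $v:=\Phi^H(\pt)\notin W^\perp$. Then $v=v_1\otimes v_2$, where $v_i\in W_i$ is homogeneous with respect to $p-q$.
\end{corollary}

\begin{proof}
Let $D\in\fn(X)$ correspond to a Lefschetz operator of $X'$. Then $D\Omega=0$, $D^{n+1}=0$, and $D^n$ has image $\CC v$. Since $D^n$ preserves $W$ and $W^\perp$, its restriction to $W$ has image $\CC v$. The operators $D_i$ are nilpotent. If $e_i$ is maximal with $D_i^{e_i}\neq0$, then the last non-zero power of $D|_W$ is a multiple of $D_1^{e_1}\otimes D_2^{e_2}$. So $\CC v$ is the tensor product of the images of the $D_i^{e_i}$.
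\end{proof}

\begin{remark}\label{rem:nondeg}
The hypothesis $v\notin W^\perp$ is automatic if $G$ is trivial. It also holds whenever the kernel of $\Phi$ or of $\Phi^{-1}$ is a sheaf. For general $y\in X'$ the object $\Phi(k(y))$ is then a non-zero sheaf, or the shifted derived dual of one. Its Hilbert polynomial $\int_Xv\sqrt{\td(X)}\,e^{tc_1(\cH)}$ is therefore non-zero. But $\sqrt{\td(X)}\,e^{tc_1(\cH)}\in W$, as $H^1(X_1,\CC)=0$.
\end{remark}

\begin{proposition}\label{prop:match}
Let $X$ and $X'$ be as in Question \ref{qu}, both with connected holonomy, and let $\Phi\colon\Db(X')\to\Db(X)$ be an equivalence whose kernel is a sheaf. Then $m=m'$, and after renumbering $F_j$ and $F'_j$ have the same dimension and type. Moreover, for each $j$, taking $X_1=F_j$ and $X'_1=F'_j$ in $(*)$, the map $\Phi^H$ restricts to a tensor product
\[
\varphi_1\otimes\varphi_2\colon W'_1\otimes W'_2\xrightarrow{\ \sim\ }W_1\otimes W_2.
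\]
\end{proposition}

\begin{proof}
Identify $V'$, $R'$, $\bar R'$, $\fn(X')$ and $\CC\Omega'$ with their counterparts for $X$ as in Section \ref{sec:equiv}. Take $X_1=F_1$. The algebra $R=(\HT^*(X_1)\otimes\HT^*(X_2))^G$ is bigraded. Its parts of bidegree $(*,0)$ and $(0,*)$ are $B_1$ and $B_2$. The derivation $N$ which measures the first degree acts on $V$ by $n_1-p+q$, where $(p,q)$ is the Hodge type on $X_1$. Hence $N\in\fn(X)$.

Consider the subalgebra
\[
O':=H^*(X',\cO)=H^*(A',\cO)\otimes\bigotimes_jH^*(F'_j,\cO)\subset R,
\]
and let $z_j$ be a homogeneous generator of the algebra $H^*(F'_j,\cO)$. By Corollary \ref{cor:point} and Remark \ref{rem:nondeg}, the point class of $X'$ is $v=v_1\otimes v_2$, an eigenvector of $N$. By \eqref{eq:pt} we have $O'\Omega=\bar Rv$, so $N$ preserves $O'$. By Proposition \ref{prop:split} applied to $X'$, it also preserves $\HT^*(F'_j)^{G'}$, and hence $H^*(F'_j,\cO)$. So each $z_j$ is bihomogeneous. The remaining generators of $O'$ have degree one and lie in $B_2$, because $\HT^1(X_1)=0$.

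Write $v_i=u_i\Omega_i$ with $u_i\in B_i$. Every non-zero $\bar B_2$-submodule of $W_2$ contains the socle $\CC\Omega_2$. Hence $u_1\Omega=v_1\otimes\Omega_2\in\bar Rv$, that is, $u_1\in O'$. Likewise $u_2\in O'$. Since bidegrees are non-negative, $u_i$ is a polynomial in those generators of $O'$ which lie in $B_i$. But $u_1u_2$ spans $H^n(X',\cO)$, and this monomial involves every generator. So each $z_j$ lies in $B_1$ or in $B_2$. Put $J=\{j\mid z_j\in B_1\}$.

Let $\theta(F),\tau(F),\varepsilon(F)$ denote the classes attached to a factor $F$ of either cover. We have shown that $\tau(F'_j)\in B_1$ for $j\in J$, and that $\tau(A')$ and the other $\tau(F'_j)$ lie in $B_2$. The dual Lefschetz operator of a $G'$-invariant K\"ahler class on one factor belongs to $\fn(X')$, so it preserves $B_1$ and $B_2$. By Lemma \ref{lem:sl2}, the same containments therefore hold for the classes $\theta$ and $\varepsilon$. The product of all classes $\varepsilon$ of the factors of $X'$ spans $R^{2n}$. Comparing degrees, we obtain, up to scalars,
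\begin{equation}\label{eq:eps}
\varepsilon_1=\prod_{j\in J}\varepsilon(F'_j),\qquad\varepsilon_2=\varepsilon(A')\prod_{j\notin J}\varepsilon(F'_j).
\end{equation}

In particular $J\neq\emptyset$. For $j\in J$, apply the same argument to $\Phi^{-1}$ and $F'_j$. It writes $\varepsilon(F'_j)$ as a non-empty product of classes $\varepsilon(F_i)$. As $\varepsilon(F'_j)\in B_1$, this product is $\varepsilon(F_1)$, and so $J=\{j\}$. Thus the lines $\CC\varepsilon(F_i)$ and $\CC\varepsilon(F'_j)$ are matched bijectively, and matched factors have the same dimension. We renumber so that $J=\{1\}$. Then \eqref{eq:Bi} and \eqref{eq:eps} give $B'_i=B_i$ for $i=1,2$. Since $W=B_1B_2\Omega$, the restriction of $\Phi^H$ to $W'$ is a tensor product.

It remains to compare the types. If $F'_1$ is symplectic, then $z_1$ is a non-zero element of $B_1^2$ which commutes with its conjugate, as both are cup products on $X'$. Suppose that $F_1$ is Calabi--Yau. Then any $0\neq x\in B_1^2$ lies in $H^1(F_1,\cT)$, and $x\Omega_1\in H^{n_1-1,1}$ is primitive since $H^{n_1,2}=0$. The operator $\bar x$ is a derivation of the cup product. Applying it to $x\Omega_1\wedge\bar\Omega_1=0$ gives
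\[
(\bar xx\Omega_1)\wedge\bar\Omega_1=-x\Omega_1\wedge\overline{x\Omega_1}\neq0
\]
by the Hodge--Riemann relations. But $x\bar x\Omega_1=0$, so $x$ does not commute with $\bar x$. Hence $F_1$ is symplectic if $F'_1$ is, and conversely by symmetry.
\end{proof}

\section{Stable sheaves on products}

This section proves Theorem \ref{thm:box} and is independent of the previous ones. We refer to \cite{HL} for the basic properties of stability. Reduced Hilbert polynomials are taken to be monic, and polynomials in one variable are ordered by their values at large arguments. Recall that the semistable sheaves with a given reduced Hilbert polynomial are closed under kernels and cokernels. They form an abelian category of finite length whose simple objects are the stable sheaves.

\subsection{Two reduced polynomials}
We may assume that the $\cH_i$ are very ample. Let $\pi_i$ be the projection to $M_i$ and put $\chi_F(a,b):=\chi(F\otimes(\cH_1^a\boxtimes\cH_2^b))$. Let $E$ be as in Theorem \ref{thm:box}, and set $d_1=\deg f$, $d_2=\deg g$. Then $E$ is pure of dimension $d=d_1+d_2$.

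Let $Z$ be a component of the support of $E$. The numbers $(\cH_1^i\cdot\cH_2^{d-i}\cdot Z)$ are non-negative. They are positive for $i=\dim\pi_1(Z)$ and for $d-i=\dim\pi_2(Z)$. The only monomial of degree $d$ in $\chi_E$ is $a^{d_1}b^{d_2}$, so $\dim\pi_i(Z)=d_i$. Replacing $M_i$ by the scheme-theoretic image of the support of $E$, we may assume that $\dim M_i=d_i$. Choose finite linear projections $\rho_i\colon M_i\to\PP^{d_i}$.

Pushing forward to $\PP^{d_1}\times\PP^{d_2}$ shows that, for every coherent sheaf $F$, the polynomial $\chi_F$ has degree at most $d_1$ in $a$ and at most $d_2$ in $b$. Let $P_F(a)$ be the coefficient of $b^{d_2}$, let $Q_F(b)$ be the coefficient of $a^{d_1}$, and let $r(F)$ be the coefficient of $a^{d_1}b^{d_2}$. These are additive in $F$. If $F$ has dimension $d$, then $r(F)>0$ and we put
\[
p_F=P_F/r(F),\qquad q_F=Q_F/r(F),\qquad\delta_F(a,b)=P_F(a)\,q_F(b)-\chi_F(a,b).
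\]
The polynomial $\delta_F$ has degree less than $d_1$ in $a$. Let $F_\eta$ be the fibre of $F$ over the generic point $\eta\in\PP^{d_1}$. It is a sheaf on the projective $\CC(\eta)$-scheme $\rho_1^{-1}(\eta)\times M_2$, with reduced Hilbert polynomial $q_F$ with respect to $\cH_2$. Finally, put
\[
V_a(F):=\pi_{2*}(F\otimes\pi_1^*\cH_1^a).
\]

\begin{lemma}\label{lem:positive}
Let $F\neq0$ be pure of dimension $d$ with $F_\eta$ semistable. Then each $V_a(F)$ embeds into a semistable sheaf on $M_2$ with reduced Hilbert polynomial $q_F$. Moreover, either $\delta_F=0$, or the leading coefficient of $\delta_F$ with respect to $b$ is positive for $a\gg0$.
\end{lemma}

\begin{proof}
Let $F'=(\rho_1\times\mathrm{id})_*F$. Its generic fibre over $\PP^{d_1}$ is semistable. Indeed, the maximal destabilizing subsheaf is preserved by all endomorphisms, and so comes from a subsheaf of $F_\eta$. Hence the fibre $F'_x$ over a general closed point $x\in\PP^{d_1}$ is semistable with reduced Hilbert polynomial $q_F$. There are evaluation maps $V_a(F)\to F'_x$.

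A non-zero subsheaf $N\subset V_a(F)$ gives a non-zero map $\cO(-a)\boxtimes N\to F'$. All associated points of $F'$ lie over $\eta$, so the map $N\to F'_x$ is non-zero for general $x$. As $F'_x$ is pure of dimension $d_2$, its kernel has strictly smaller multiplicity in dimension $d_2$ than $N$. Starting with $N=V_a(F)$ and repeating, we obtain an embedding $V_a(F)\subset F'_{x_1}\oplus\cdots\oplus F'_{x_k}$.

For $a\gg0$ the Hilbert polynomial of $V_a(F)$ is $\chi_F(a,\cdot\,)$. Semistability of the direct sum gives $\chi_F(a,b)\leq P_F(a)q_F(b)$ for $b\gg0$, which is the second claim.
\end{proof}

\subsection{Semistability along the factors}
Write $r,p,q$ for $r(E),p_E,q_E$. The hypothesis of Theorem \ref{thm:box} says that $\chi_E(a,b)=r\,p(a)q(b)$.

\begin{proposition}\label{prop:generic}
The generic fibre $E_\eta$ is semistable. For $a\gg0$, the sheaf $V_a(E)$ is semistable with reduced Hilbert polynomial $q$.
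\end{proposition}

\begin{proof}
Extend the Harder--Narasimhan filtration of $E_\eta$ to a filtration
\[
0=E^0\subset E^1\subset\cdots\subset E^l=E
\]
by saturated subsheaves. Its graded pieces are pure of dimension $d$. Denote their invariants by $r_j,P_j,q_j,\delta_j$, so that $q_1>\cdots>q_l$. Suppose that $l>1$, and let $s$ be the largest degree of a difference $q_k-q_{k+1}$. Put
\[
u_j:=P_j-r_jp,\qquad U_k:=u_1+\cdots+u_k.
\]
The $u_j$ have degree less than $d_1$. By additivity, $U_l=0$ and $\sum r_jq_j=rq$. Also
\[
r\,p\,q=\chi_E=\sum_j\bigl((r_jp+u_j)q_j-\delta_j\bigr).
\]
Summation by parts therefore gives
\begin{equation}\label{eq:abel}
\sum_j\delta_j(a,b)=\sum_ju_j(a)q_j(b)=\sum_{k<l}U_k(a)\,(q_k-q_{k+1})(b).
\end{equation}

The right hand side has degree at most $s$ in $b$. By Lemma \ref{lem:positive}, the leading terms of the $\delta_j$ with respect to $b$ cannot cancel. Hence each $\delta_j$ has degree at most $s$ in $b$, and the coefficient of $b^s$ in \eqref{eq:abel} is non-negative for $a\gg0$. This coefficient is $\sum c_kU_k(a)$, where $c_k\geq0$ is the coefficient of $b^s$ in $q_k-q_{k+1}$. Not all $c_k$ vanish. So there is a $k<l$ with
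\[
c_k>0\qquad\text{and}\qquad U_k\geq0.
\]

For this $k$ we have
\[
\chi_{E^k}-r(E^k)\,p\,q=p\sum_{j\leq k}r_j(q_j-q)+U_k\,q+\sum_{j\leq k}\bigl(u_j(q_j-q)-\delta_j\bigr).
\]
Set $a=b$. Since $c_k>0$, the polynomial
\[
\sum_{j\leq k}r_j(q_j-q)=\frac1r\sum_{j\leq k<i}r_jr_i(q_j-q_i)
\]
is positive of degree exactly $s$. So the first term is positive of degree $d_1+s$. The second term is non-negative. The third has degree less than $d_1+s$, because $q_j-q$ and $\delta_j$ have degree at most $s$ in $b$, while $u_j$ and $\delta_j$ have degree less than $d_1$ in $a$. Thus $E^k$ destabilizes $E$, a contradiction.

Hence $E_\eta$ is semistable. For $a\gg0$ the sheaf $V_a(E)$ has Hilbert polynomial $r\,p(a)q(\cdot)$. By Lemma \ref{lem:positive} it is a subsheaf of a semistable sheaf with the same reduced Hilbert polynomial. It is therefore semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:box}]
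Choose $a_0\gg0$ and a stable subsheaf $E_2\subset V_{a_0}(E)$ with reduced Hilbert polynomial $q$. Put
\[
F:=\pi_{1*}\,\mathcal Hom(\pi_2^*E_2,E).
\]
Then $H^0(M_1,F\otimes\cH_1^a)=\Hom(E_2,V_a(E))$ for all $a$. In particular $F\neq0$.

By Proposition \ref{prop:generic} with the two factors interchanged, the sheaf $V'_b:=\pi_{1*}(E\otimes\pi_2^*\cH_2^b)$ is semistable with reduced Hilbert polynomial $p$ for $b\gg0$. A presentation
\[
(\cH_2^{-c})^{\oplus k'}\to(\cH_2^{-b})^{\oplus k}\to E_2\to0,\qquad c\gg b\gg0,
\]
exhibits $F$ as the kernel of a map $(V'_b)^{\oplus k}\to(V'_c)^{\oplus k'}$. So $F$ is semistable with reduced Hilbert polynomial $p$. Choose a stable subsheaf $E_1\subset F$ with the same reduced Hilbert polynomial.

Evaluation gives a map $E_1\boxtimes E_2\to E$. Applying $V_a$ to it yields the composition
\[
H^0(E_1\otimes\cH_1^a)\otimes E_2\hookrightarrow\Hom(E_2,V_a(E))\otimes E_2\to V_a(E).
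\]
For $a\gg0$ the second map is injective, because $E_2$ is a simple object in an abelian category containing $V_a(E)$ and $\End(E_2)=\CC$. Hence $E_1\boxtimes E_2\to E$ is injective. Both sheaves have reduced Hilbert polynomial $pq$.
\end{proof}

\section{Using stability}

We now combine Section \ref{sec:conj} with Theorem \ref{thm:box}. The latter is applied to the kernel for Theorem \ref{thm:main}, and to its fibres for Theorem \ref{thm:moduli}.

\begin{lemma}\label{lem:factors}
If $\cP_1\boxtimes\cP_2$ is the kernel of an equivalence, then so are $\cP_1$ and $\cP_2$.
\end{lemma}

\begin{proof}
Let $\Phi_i$ be the functor with kernel $\cP_i$. By the K\"unneth formula, the tensor product of the two maps
\[
\Hom^*(E_i,E'_i)\to\Hom^*(\Phi_iE_i,\Phi_iE'_i)
\]
is bijective for all objects $E_i,E'_i$. When all four objects are structure sheaves, the spaces are non-zero, so both maps are bijective. Keeping $E_2=E'_2=\cO$ and varying $E_1,E'_1$ shows that $\Phi_1$ is fully faithful. If $E$ is right orthogonal to its image, then $E\boxtimes\cO$ is right orthogonal to the images of all external products. These generate, so $E=0$. As $\Phi_1$ has adjoints, it is an equivalence. The same holds for $\Phi_2$.
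\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Number the factors as in Proposition \ref{prop:match} and fix $j$. Write the covers as $X_1\times X_2$ and $X'_1\times X'_2$ with $X_1=F_j$ and $X'_1=F'_j$. Put $M_i=X'_i\times X_i$. Then $M_1\times M_2\to X'\times X$ is an \'etale Galois cover with group $G'\times G$. Let $\widehat\cP$ be the pull-back of $\cP$. As $M_1$ is simply-connected, the polarization pulls back to $\cH_1\boxtimes\cH_2$ with $\cH_i$ ample and $c_1(\cH_i)$ invariant.

The sheaf $\widehat\cP$ is pure, and its maximal destabilizing subsheaf descends to $X'\times X$. So $\widehat\cP$ is semistable. Its socle descends as well, so $\widehat\cP$ is polystable.

The classes $t_i(a):=\sqrt{\td(M_i)}\,e^{ac_1(\cH_i)}$ lie in $H^*(M_i,\CC)^{G'\times G}=W'_i\otimes W_i$. By Riemann--Roch,
\[
\chi\bigl(\widehat\cP\otimes(\cH_1^a\boxtimes\cH_2^b)\bigr)=\int_{M_1\times M_2}v(\widehat\cP)\,t_1(a)\,t_2(b).
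\]
Let $w'_i\in W'_i$ and $w_i\in W_i$, with $w'_1$ and $w_1$ even. By Proposition \ref{prop:match}, the integral of $v(\widehat\cP)$ against $(w'_1\otimes w_1)(w'_2\otimes w_2)$ is a fixed multiple of
\[
\int_{X_1}\varphi_1(w'_1)\,w_1\cdot\int_{X_2}\varphi_2(w'_2)\,w_2.
\]
Only even classes occur in $t_1(a)$. Hence the polynomial above has the form $f(a)g(b)$. By Theorem \ref{thm:box} and polystability, $\widehat\cP$ has a direct summand $\cP_1\boxtimes\cP_2$ with $\cP_i$ stable on $M_i$. This summand is simple and polystable, hence stable.

Assertion (1) now follows from Lemma \ref{lem:descent} in the appendix. If $G$ and $G'$ are trivial, then $\cP=\widehat\cP=\cP_1\boxtimes\cP_2$. By Lemma \ref{lem:factors}, both $\cP_i$ induce equivalences. Since $\cP_2$ is stable, (2) follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
The kernel $\cP$ is a sheaf, flat over $X'$, with fibres $\Phi_\cP(k(y))$; see \cite[Lem.\ 3.31]{huybrechts}. The polarization of $X$ is an external product, because $H^1(X_1,\cO)=0$. By Corollary \ref{cor:point} with $G$ trivial, the Mukai vector of the fibres is $v_1\otimes v_2$. So their Hilbert polynomial in two variables factors. By Theorem \ref{thm:box}, each fibre is an external product of stable sheaves.

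Let $\mathcal M$, $\mathcal M_1$, $\mathcal M_2$ be the moduli schemes of stable sheaves on $X$, $X_1$, $X_2$, with all Hilbert polynomials allowed. Let $\mathcal N\subset\mathcal M_1\times\mathcal M_2$ be the open set of pairs $(E_1,E_2)$ for which $E=E_1\boxtimes E_2$ is stable. The morphism $\mathcal N\to\mathcal M$ is injective by the K\"unneth formula for $\Hom$. The map
\[
\Def(E_1)\times\Def(E_2)\to\Def(E)
\]
induces the K\"unneth inclusions $\Ext^k(E_1,E_1)\oplus\Ext^k(E_2,E_2)\to\Ext^k(E,E)$ on tangent spaces ($k=1$) and obstruction spaces ($k=2$). The first is bijective and the second is injective. So $\mathcal N\to\mathcal M$ is \'etale, and hence an open immersion.

Since $\Phi_\cP$ is fully faithful, the classifying morphism $X'\to\mathcal M$ is injective and its differential $\Ext^1(k(y),k(y))\to\Ext^1(E,E)$ is bijective. As $X'$ is smooth, this morphism is an open immersion, too. Its image lies in $\mathcal N$. So $X'$ is a proper connected open subscheme of the separated scheme $\mathcal M_1\times\mathcal M_2$. It is thus a connected component, $X'=X'_1\times X'_2$, and the $X'_i$ are smooth and projective.

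Fix a point $[E_2]\in X'_2$. Let $\cP_1$ be the direct image on $X'_1\times X_1$ of the sheaf of homomorphisms from the pull-back of $E_2$ to $\cP|_{X'_1\times\{[E_2]\}\times X}$. \'Etale locally on $X'_1$ there is a universal family $\mathcal U$, and this restriction of $\cP$ is isomorphic to $\mathcal U\boxtimes E_2$. So $\cP_1$ is locally isomorphic to $\mathcal U$ and is itself a universal family. Construct $\cP_2$ in the same way. Then $\cP\cong(\cP_1\boxtimes\cP_2)\otimes\mathcal L$ for a line bundle $\mathcal L$ on $X'$.

By Lemma \ref{lem:factors}, the $\cP_i$ induce equivalences. In particular $\HT^1(X'_1)\cong\HT^1(X_1)=0$. Hence $\mathcal L$ is an external product and can be absorbed into the $\cP_i$.
\end{proof}

\begin{remark}
Neither hypothesis on $X$ in Theorem \ref{thm:moduli} can be dropped. For the condition $H^1(X_1,\cO)=0$, consider the tensor product with the Poincar\'e bundle on the square of an elliptic curve.

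For the canonical bundle, let $X$ be a product of two Enriques surfaces. Then $(\cO_X,\omega_X)$ is an exceptional cycle in the sense of \cite[Sect.\ 4]{BPP}, and the associated twist is an autoequivalence. Up to shift, it sends $k(x)$ to the kernel of $\cO_X\oplus\omega_X\to k(x)$. A rank one subsheaf of slope zero of this kernel lies in $\mathcal I_x$ or in $\mathcal I_x\otimes\omega_X$, so the kernel is stable. Its Hilbert polynomial has the form $2f(a)g(b)-1$ with $f,g$ non-constant, so it is not an external product.
\end{remark}

\appendix

\section{Twisted finite quotients}

We keep the notation of the proof of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:descent}
Let $\mathcal Q=\cP_1\boxtimes\cP_2$ be a stable summand of the polystable sheaf $\widehat\cP$, with $\cP_1$ and $\cP_2$ stable. Then $\cP_1$, with a suitable twisted linearization, induces an equivalence
\[
\Db([X'_1/H'],\alpha')\cong\Db([X_1/H],\alpha).
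\]
Here $H$ and $H'$ are subgroups of the images of $G$ in $\Aut(X_1)$ and of $G'$ in $\Aut(X'_1)$.
\end{lemma}

\begin{proof}
\emph{The group $H$.} Let $S\subset G$ be the stabilizer of the isomorphism class of $\mathcal Q$, and let $H$ be its image in $\Aut(X_1)$. By the K\"unneth formula and stability, $H$ fixes the isomorphism class of $\cP_1$. A choice of isomorphisms $\cP_1\cong h^*\cP_1$ is an $H$-linearization twisted by some cocycle $\alpha$. It defines a functor
\[
\Phi_1\colon\Db(X'_1)\to\Db([X_1/H],\alpha).
\]
Let $\cK\in\Db(X'_1\times X'_1)$ be the kernel of $\Phi_1^R\Phi_1$, where the superscript denotes the right adjoint. It is the $H$-invariant part of the convolution $\mathcal C_1$ of $\cP_1$ with its adjoint kernel.

\emph{The kernel $\cK$.} The $\mathcal Q$-isotypic part of $\widehat\cP$ is $\cP_1\boxtimes(\cP_2\otimes U)$, where $U=\Hom(\mathcal Q,\widehat\cP)$. It is $S$-linearized. Since $\cP_1$ is simple, this linearization is the product of the chosen one on $\cP_1$ and an $\alpha^{-1}$-twisted $S$-linearization of $\cP_2\otimes U$. So $S$ acts on the convolution $\mathcal C_2$ of $\cP_2\otimes U$ with its adjoint. We have $\mathcal C_2^S\neq0$, because $\Hom(\cO_\Delta,\mathcal C_2^S)=\End(\cP_2\otimes U)^S$ contains the identity.

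As a $G$-linearized sheaf, $\widehat\cP$ is the kernel of $\Psi=\Phi_\cP\circ\pi'_*$, where $\pi'\colon X'_1\times X'_2\to X'$ is the covering. Since $\Phi_\cP$ is an equivalence, the kernel of $\Psi^R\Psi$ is $\bigoplus_{g\in G'}\cO_{\Gamma_g}$, where $\Gamma_g$ denotes the graph. On the other hand, $\Ind_S^G(\mathcal Q\otimes U)$ is a $G$-equivariant direct summand of $\widehat\cP$. So $(\mathcal C_1\boxtimes\mathcal C_2)^S$ is a direct summand of $\bigoplus\cO_{\Gamma_g}$, and hence so is $\cK\boxtimes\mathcal C_2^S$.

By the Krull--Schmidt theorem, $\cK\boxtimes\mathcal C_2^S$ is a sum of some of the $\cO_{\Gamma_g}$. Each of these is an external product, because $G'$ acts diagonally. Restricting to a point of the support of $\mathcal C_2^S$ shows that $\cK$ is a sum of shifted sheaves $\cO_{\Gamma_g}$, now with $g$ in the image $G'_1$ of $G'$ in $\Aut(X'_1)$. All shifts are equal, since $\cK\boxtimes\mathcal C_2^S$ is a sheaf.

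For $g\in G'_1$, let $\cP_1^g$ be the kernel of $\Phi_1\circ g_*$. It is a stable sheaf with the same Hilbert polynomial as $\cP_1$. By adjunction,
\[
\Hom(\cO_{\Gamma_g},\cK[i])=\Ext^i(\cP_1^g,\cP_1)^H.
\]
This vanishes for $i<0$ and is non-zero for $g=1$, $i=0$. So the common shift is zero. For $i=0$ the space has dimension at most one. It is non-zero exactly when $\cP_1^g\cong\cP_1$ as twisted $H$-linearized sheaves. These $g$ form a subgroup $H'\subset G'_1$, and a choice of such isomorphisms gives
\begin{equation}\label{eq:monad}
\bigoplus_{g\in H'}\cO_{\Gamma_g}\xrightarrow{\ \sim\ }\cK.
\end{equation}

\emph{The equivalence.} The chosen isomorphisms form a twisted $H'$-linearization of $\cP_1$ which commutes with the $H$-linearization. For the appropriate cocycle $\alpha'$ we thus obtain a Fourier--Mukai functor
\[
\bar\Phi\colon\Db([X'_1/H'],\alpha')\to\Db([X_1/H],\alpha)\qquad\text{with}\qquad\bar\Phi\circ\Ind\cong\Phi_1.
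\]
For $E,E'\in\Db(X'_1)$, its action on morphisms is the map
\[
\Hom(\Ind E,\Ind E')=\bigoplus_{g\in H'}\Hom(E,g_*E')\longrightarrow\Hom(E,\Phi_1^R\Phi_1E')
\]
induced by \eqref{eq:monad}. This is bijective. Every object is a direct summand of an induced one, so $\bar\Phi$ is fully faithful.

As $H$ fixes the volume form of $X_1$, the Serre functor of the target is a shift. The image of $\bar\Phi$ is admissible, so it is an orthogonal direct factor. But the target is indecomposable. Indeed, choose $x\in X_1$ with trivial stabilizer in $H$. Every non-zero twisted linearized vector bundle has a non-zero map to the simple object $\Ind k(x)$. So all indecomposable such bundles lie in the same factor, and they generate the category. Hence $\bar\Phi$ is an equivalence.
\end{proof}

\end{document}
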